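\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\act}{\operatorname{act}}

\title{Sparsest factorizations of the prefix-sum matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be the lower triangular all-ones matrix of order $n$, and let $\lambda=3+2\sqrt2$. In 1982, Fredman factored $T_n$ into two matrices with $2n\log_\lambda n+O(n)$ nonzero entries in total. We prove that this is optimal over every field: every factorization has at least $(2n+1)\log_\lambda(2n+1)$ nonzero entries, and this bound is never off by more than $(2n+1)/8$. For infinitely many $n$ we find the exact minimum.

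The lower bound is combinatorial. It holds for all weak superconcentrators of depth two, so it gives the asymptotic size of these graphs. It also holds for depth-two circuits that compute prefix sums with arbitrary gates. It follows from a Kraft inequality with base $1+\sqrt2$, whose only hypothesis is a Hall-type condition.
\end{abstract}

\section{Introduction}

A \emph{network} of order $n$ is a graph with \emph{inputs} $x_1,\dots,x_n$, \emph{outputs} $y_1,\dots,y_n$, and any number of further vertices called \emph{cells}, in which every edge joins a cell to an input or to an output. We call
\[
1\le j_1\le i_1<j_2\le i_2<\dots<j_k\le i_k\le n
\]
an \emph{interlacing sequence} of length $k$, and we consider two properties that a network may have:
\begin{itemize}
\item[(1)] for every interlacing sequence, there are $k$ vertex-disjoint paths of length two from $\{x_{j_1},\dots,x_{j_k}\}$ to $\{y_{i_1},\dots,y_{i_k}\}$;
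\item[(2)] for every interlacing sequence, at least $k$ cells have a neighbor in each of these two sets.
\end{itemize}
Clearly, (1) implies (2). A network with property (1) is a \emph{weak superconcentrator} of depth two. Weak superconcentrators go back to Dolev, Dwork, Pippenger and Wigderson \cite{DDPW}, and are used in lower bounds for circuits that compute prefix problems \cite{CFL}.

The main examples come from the matrix $T_n$, whose $(i,j)$ entry is $1$ if $j\le i$ and $0$ otherwise. The nonzero entries of a factorization $T_n=QU$ over a field, with any inner dimension, are the edges of a network. An interlacing sequence selects a nonsingular triangular submatrix of $T_n$, so this network satisfies (1) by the Cauchy--Binet formula. Such a factorization is a linear circuit of depth two for the prefix sums \cite{JS}. It is also a data structure for maintaining them: an update of $x_j$ changes the cells in column $j$ of $U$, and the $i$th prefix sum is read from the cells in row $i$ of $Q$. This is the model of Fredman \cite{Fredman}, and it leads to the following question.

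\begin{problem}
How many edges must a weak superconcentrator of depth two have? In particular, how sparse can a factorization of $T_n$ over a given field be?
\end{problem}

Let $w(n)$ be the least number of edges in a weak superconcentrator of depth two and order $n$. Let $s_{\FF}(n)$ be the least total number of nonzero entries of $Q$ and $U$ with $T_n=QU$ over $\FF$. Throughout the paper,
\[
\sigma=1+\sqrt2,\qquad \lambda=\sigma^2=3+2\sqrt2,\qquad m=2n+1 .
\]

Both quantities are known to be $\Theta(n\log n)$; see \cite{Fredman,DDPW,Pudlak} and the survey \cite{JS}. Fredman \cite{Fredman} used signed intervals to obtain $s_{\FF}(n)\le 2n\log_\lambda n+O(n)$. Factors with entries in $\{0,1\}$ over the reals are governed by the skew Bollob\'as inequality \cite{AK} and cannot do as well. Real factorizations of $T_n$ have recently been studied for their uses in streaming and in differential privacy, where mixed norms of the factors replace sparsity \cite{AK,BH,BKMNS,LMW}. The lower bounds obtained there for arbitrary real factors determine orders of magnitude.

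For integer factors, Fredman's constant can be matched by a short argument modulo $2$, which we include at the start of Section~\ref{lower}. We claim no novelty for that case, and it may already be contained in \cite{Fredman}, whose full text we have not been able to consult. The argument fails over $\mathbb Q$, $\mathbb R$ or $\FF_3$, and it says nothing about $w(n)$. To our knowledge, the leading constant was not known in any of these cases. Our main result determines it in all of them.

\begin{theorem}\label{main}
For every $n\ge1$ and every field $\FF$,
\[
m\log_\lambda m\ \le\ w(n)\ \le\ s_{\FF}(n)\ \le\ m\log_\lambda m+\frac m8 .
\]
\end{theorem}

Thus $w(n)$ and $s_{\FF}(n)$ are both $2n\log_\lambda n+O(n)$, and the leading term is $1.134\ldots\, n\ln n$. The upper bound comes from Fredman's construction, which we present in Section~\ref{constr}. The lower bound is a consequence of the next theorem, proved in Section~\ref{lower}.

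\begin{theorem}\label{kraft}
In a network with property \textup{(2)}, let $a_i$ be the degree of $y_i$ and $b_j$ the degree of $x_j$, and put $a_0=b_{n+1}=0$. Then
\[
\sum_{i=1}^{n}\sigma^{-a_i-b_i}+\sum_{i=0}^{n}\sigma^{-a_i-b_{i+1}}\ \le\ 1 .
\]
\end{theorem}

Every network constructed in Section~\ref{constr} attains equality. This yields exact values in terms of the Pell numbers, defined by $P_0=0$, $P_1=1$ and $P_{h+2}=2P_{h+1}+P_h$.

\begin{theorem}\label{exactthm}
If $2n+1=P_{h+1}+P_h$, then $w(n)=s_{\FF}(n)=\tfrac12\bigl(h(2n+1)+P_h\bigr)$ for every field $\FF$.
\end{theorem}

For $n=1,3,8,20,49$ the values are $2,8,28,88,262$. Theorem~\ref{exactthm} is proved in Section~\ref{exact}. There we also find the least possible maximum degree of the inputs and outputs up to a lower-order term, and we show that arbitrary gates and direct input--output wires do not change the leading constant.

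The proof of Theorem~\ref{kraft} has two ingredients. One is a count of rank type, which limits the number of points of a certain set system in terms of its number of cells. The other is a reduction that strips off one level of the system at a time. Gajser and Mohar \cite{GM} pair two such ingredients to bound the order of a graph with a small normal cover. Here the reduction is controlled by a potential, so that no constant factor is lost from one level to the next.

\section{Constructions of sparse factorizations}\label{constr}

In this section we prove the upper bound in Theorem~\ref{main}. We describe Fredman's construction \cite{Fredman} as a sequence of local steps, and then we choose the order of the steps in two ways.

\subsection{Splitting a point}

Add an isolated output $y_0$ and an isolated input $x_{n+1}$ to a network, and arrange the inputs and outputs in the row
\[
y_0,\ x_1,\ y_1,\ x_2,\ \dots,\ x_n,\ y_n,\ x_{n+1}.
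\]
A \emph{point} is a pair of consecutive terms of this row. There are $m$ points, ordered from left to right, and each consists of one output and one input. The \emph{type} of a point is the pair $(a,b)$ formed by the degrees of its output and its input, and its \emph{cost} is $a+b$. Each of the original inputs and outputs belongs to two points. Hence
\begin{equation}\label{costsum}
\text{the sum of the costs of all points is twice the number of edges.}
\end{equation}

\begin{proposition}\label{split}
Suppose that a factorization $T_n=QU$ with entries in $\{0,1,-1\}$ has a point of type $(a,b)$. Then $T_{n+1}$ has a factorization with entries in $\{0,1,-1\}$ in which this point is replaced by three points of types $(a,b+1)$, $(a+1,b+1)$ and $(a+1,b)$, and all other points keep their types.
\end{proposition}

\begin{proof}
Give $y_0$ a zero row of $Q$ and $x_{n+1}$ a zero column of $U$. The factorization says that the entry of $QU$ indexed by an output and an input is $1$ if the input precedes the output in the row, and $0$ otherwise.

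Let the point consist of the output $y$ and the input $x$. Insert a new input $x'$ and a new output $y'$ between them, so that the four appear in the order $y,x',y',x$ or in the reverse order. Let $x'$ copy the column of $x$, and let $y'$ copy the row of $y$. Now add one new cell, adjacent only to $x'$ and $y'$. Its entry in $U$ is $1$. Its entry in $Q$ is $1$ for the order $y,x',y',x$, and $-1$ for the reverse order.

No old output separates $x'$ from $x$, and no old input separates $y'$ from $y$. So all entries of the product are correct, except possibly the one at $(y',x')$. That entry is $0+1$ for the first order and $1-1$ for the second, as required. The degrees of the old inputs and outputs have not changed, and the assertion about types follows.
\end{proof}

We call this operation \emph{splitting} the point. We always start with $n=0$, where there is a single point, of type $(0,0)$. Since $2\sigma^{-1}+\sigma^{-2}=1$, every network obtained by splitting attains equality in Theorem~\ref{kraft}.

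\subsection{Few edges}

To keep the total cost small, we split a cheapest point at each step. This is the greedy rule for codes with unequal letter costs \cite{Varn}. Put $m_h=P_{h+1}+P_h$.

\begin{proposition}\label{greedy}
If $m_h\le m\le m_{h+1}$, then $s_{\FF}(n)\le\tfrac12\bigl((h+2)m-P_{h+2}\bigr)$ for every field $\FF$.
\end{proposition}

\begin{proof}
Splitting replaces a cost $c$ by the costs $c+1,c+2,c+1$. By induction on $h$, the greedy process passes through a stage with $P_{h+1}$ points of cost $h$, $P_h$ points of cost $h+1$, and no others. At that stage the total cost is $hm_h+P_h=(h+2)m_h-P_{h+2}$. Each of the next $P_{h+1}$ steps adds two points and raises the total cost by $2(h+2)$. After these steps there are $m_{h+1}$ points. Now apply \eqref{costsum}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
We have already seen that $w(n)\le s_{\FF}(n)$. Choose $h$ with $m_h\le m\le m_{h+1}$, and write $P=P_{h+2}$. The recurrence gives $P\ge2\sigma^h$. The inequality $\ln z\ge1-1/z$, applied to $z=m/(P\ln\sigma)$, yields
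\[
\log_\sigma m\ \ge\ \log_\sigma P+\frac{1+\ln\ln\sigma}{\ln\sigma}-\frac Pm\ \ge\ h+0.78+0.99-\frac Pm .
\]
Therefore $(h+2)m-P\le m\log_\sigma m+m/4$, and Proposition~\ref{greedy} completes the proof.
\end{proof}

\subsection{Small degrees}

The Delannoy numbers are defined by $D(a,0)=D(0,b)=1$ and
\[
D(a,b)=D(a-1,b)+D(a-1,b-1)+D(a,b-1).
\]

\begin{proposition}\label{delannoy}
If $m\le D(k,k)$, then $T_n$ has a factorization over every field in which all inputs and outputs have degree at most $k$.
\end{proposition}

\begin{proof}
Split only points of type $(a,b)$ with $a<k$ and $b<k$. If we continue as long as possible, a point of type $(a,b)$ turns into $D(k-a,k-b)$ points. Each step adds two points, so we may stop when there are exactly $m$.
\end{proof}

\section{A lower bound on $w(n)$}\label{lower}

We first pass from networks to labeled set systems. A \emph{system} consists of a finite set $\cP$ of \emph{points} and a finite family $\cC$ of \emph{cells}. A cell is a subset of $\cP$ in which each element carries one of the labels $\X$, $\Y$, $\B$. Cells may be empty or repeated, and a point may have different labels in different cells. The labels $\X$ and $\Y$ have cost $1$, and $\B$ has cost $2$. The \emph{cost} $c(p)$ of a point $p$ is the sum of the costs of its labels in all cells.

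Two distinct points of a cell \emph{conflict} in that cell unless they are both labeled $\X$ or both labeled $\Y$. A cell is \emph{active} on a set $Z\subseteq\cP$ if two points of $Z$ conflict in it. Let $\act(Z)$ be the number of cells active on $Z$. We say that the system is a \emph{Hall system} if
\begin{equation}\label{hall}
|Z|\le2\act(Z)+1\qquad\text{for every } Z\subseteq\cP .
\end{equation}

A network gives a system on its $m$ points. For a cell $v$ of the network, label a point $\X$ if $v$ is adjacent only to its input, $\Y$ if $v$ is adjacent only to its output, and $\B$ if $v$ is adjacent to both. The remaining points do not belong to $v$. The two definitions of the cost of a point then agree.

\begin{lemma}\label{isHall}
The system of a network with property \textup{(2)} is a Hall system.
\end{lemma}

\begin{proof}
If a point $p$ is to the left of a point $q$, then the input of $p$ precedes the output of $q$, and the output of $p$ precedes the input of $q$. Let $Z$ consist of the points $p_1<p_2<\dots<p_t$, and put $k=\lfloor t/2\rfloor$. The inputs of $p_1,p_3,\dots,p_{2k-1}$ and the outputs of $p_2,p_4,\dots,p_{2k}$ alternate along the row, beginning with an input. So they form an interlacing sequence of length $k$; in particular, they include neither $y_0$ nor $x_{n+1}$.

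By (2), at least $k$ cells have a neighbor among these inputs and a neighbor among these outputs. Each such cell gives the label $\X$ or $\B$ to a point with odd index, and the label $\Y$ or $\B$ to a point with even index. Hence it is active on $Z$, and $t\le2k+1\le2\act(Z)+1$.
\end{proof}

Theorem~\ref{kraft} is therefore a special case of the following statement.

\begin{theorem}\label{hallkraft}
Every Hall system satisfies $\sum_{p\in\cP}\sigma^{-c(p)}\le1$.
\end{theorem}

To see where the difficulty lies, consider a factorization $T_n=QU$ over $\FF_2$. For points $p<q$, the entry of $QU$ at the output of $q$ and the input of $p$ is $1$. The entry at the output of $p$ and the input of $q$ is $0$. So some cell contributes differently to these two entries, and over $\FF_2$ this means that it contains $p$ and $q$ with different labels. As in Tuza's proof of his set-pair inequality \cite{Tuza}, choose a random label for each cell, taking $\X,\Y,\B$ with probabilities $\sigma^{-1},\sigma^{-1},\sigma^{-2}$. A point $p$ agrees with the choices in all of its cells with probability $\sigma^{-c(p)}$. These events are disjoint, and the inequality follows.

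Over a larger field, a cell can distinguish two points labeled $\B$ by their coefficients, and the events need not be disjoint. We shall use \eqref{hall} to show that whatever is gained in this way is lost in other cells.

A cell is \emph{idle} if it is not active on $\cP$. A nonempty idle cell consists of one point labeled $\B$, or of points all labeled $\X$, or of points all labeled $\Y$. We use two kinds of \emph{reductions}:
\begin{itemize}
\item \emph{deleting} a point from $\cP$ and from every cell, keeping the cells that become empty;
\item \emph{removing} an idle cell from $\cC$.
\end{itemize}

\begin{claim}\label{reduce}
A reduction turns a Hall system into a Hall system, and does not increase the cost of any remaining point.
\end{claim}

\begin{proof}
Neither reduction changes $\act(Z)$ for a set $Z$ of remaining points, and neither adds a label.
\end{proof}

A cell is \emph{poor} if it has no label $\B$ and no repeated label; otherwise it is \emph{rich}. Thus the poor cells are the empty ones and those with labels $\X$, $\Y$ or $\X\Y$. Every subset of a poor cell is poor.

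Fix an integer $h\ge0$, and consider systems in which all costs are at most $h$. The \emph{weight} of a point is $\omega(p)=\sigma^{h-c(p)}$. A point is \emph{light} if its weight is $1$. Otherwise it is \emph{heavy}, and its weight is at least $\sigma$. Define
\[
\Pi_h=\sum_{p\in\cP}\bigl(\omega(p)-1\bigr)+2|\cC|+1 .
\]
Removing an idle cell multiplies the weight of each of its points by $\sigma$, or by $\sigma^2$ if the label is $\B$. We shall use the identities $\sigma-1=\sqrt2$ and $\sigma^2=2\sigma+1$.

The plan is to get rid of the light points and then of the poor cells, without decreasing $\Pi_h$. After that, \eqref{hall} allows us to replace $h$ by $h-1$. We begin with the easier of the two steps.

\begin{lemma}\label{heavy}
Suppose that a system has no light point and no empty cell. Then some sequence of reductions makes all cells rich and does not decrease $\Pi_h$.
\end{lemma}

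\begin{proof}
If some cell has exactly one point, remove it. This changes $\Pi_h$ by at least $(\sigma-1)\sigma-2>0$. If there is no such cell but there is a poor cell, then that cell has two points $p,q$, say with $\omega(p)\ge\omega(q)$. Delete $q$, which creates no empty cell, and then remove the cell. The change in $\Pi_h$ is
\[
(\sigma-1)\omega(p)-(\omega(q)-1)-2\ \ge\ (\sigma-2)\sigma-1=0 .
\]
In both cases the hypotheses are preserved and the number of cells drops, so we can repeat until no poor cell is left.
\end{proof}

To handle the light points, we refine the potential. A cell is \emph{light} if it is nonempty and all of its points are light. Put
\[
\kappa(v)=\begin{cases}0&\text{if $v$ is empty,}\\ \sqrt2&\text{if $v$ is light and poor,}\\ 2&\text{otherwise,}\end{cases}
\qquad\qquad
\Phi=\sum_{p\in\cP}\bigl(\omega(p)-1\bigr)+\sum_{v\in\cC}\kappa(v)+1 .
\]
Let $\eta=2-\sqrt2$. A light cell $v$ is \emph{pendant} at a point $p\in v$ if $v\setminus\{p\}$ is poor. If in addition $v$ is rich, we say that it is \emph{critical} for $p$. Up to exchanging $\X$ and $\Y$, the labels of a critical cell are
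\[
\underline{\X}\X,\quad \underline{\X}\X\Y,\quad \underline{\B},\quad \underline{\B}\X\quad\text{or}\quad\underline{\B}\X\Y,
\]
where the label of $p$ is underlined. The \emph{score} of a light point $p$ is the total cost of its labels in the cells that are pendant at $p$. The following two facts are immediate from the definitions.

\begin{enumerate}[a)]
\item Deleting a light point $p$ changes $\Phi$ only through the cells pendant at $p$. If no light cell is a singleton, then $\Phi$ drops by exactly $\eta$ for each cell that is critical for $p$.
\item Removing an idle cell $v$ changes $\Phi$ by at least the increase in the weights of its points minus $\kappa(v)$, since $\kappa$ cannot decrease on any other cell. For a light idle cell, this change is at least $0$ if it has a single label $\X$ or $\Y$, at least $2\sqrt2-2$ if it has two or more points, and at least $2\sqrt2$ if its label is $\B$.
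\end{enumerate}

We first treat points with a large score. Keeping such a point multiplies its weight by a large power of $\sigma$, which pays for the deletion of its neighbors.

\begin{lemma}\label{score}
Suppose that no light cell is a singleton and that some light point has score at least $3$. Then some sequence of reductions decreases the number of light points and increases $\Phi$ by at least $1$.
\end{lemma}

\begin{proof}
We proceed in rounds. At the start of a round, choose a light point $p$ of maximum score $s$, and let $\cD$ be the family of cells pendant at $p$. At most $s$ points conflict with $p$ in cells of $\cD$, and all of them are light. Delete them one at a time. Before each deletion, check whether some light point has score greater than $s$; if so, abandon the round and start a new one.

An abandoned round has deleted at most $s-1$ points, each of score at most $s$. The values of $s$ increase strictly from round to round and are at least $3$. As scores are at most $h$, some round is completed. From now on, $p$, $s$ and $\cD$ refer to that round. Each cell of $\cD$ is now idle, and consists of $p$ and at most one other point. We finish by removing all cells of $\cD$, which makes $p$ heavy.

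It remains to estimate the change in $\Phi$. Whenever a point $q$ is deleted, in any round, charge each cell pendant at $q$ with the cost of the label of $q$ in it. Let $\mu(v)$ be the total charge of the cell $v$. Then
\begin{equation}\label{charges}
\sum_v\mu(v)\ \le\ s^2+\sum_{t=3}^{s-1}t(t-1)=s^2+\frac{s(s-1)(s-2)}3-2 .
\end{equation}
No weight changes before the final removal. So every cell that is light at some moment before that removal was light at the very beginning, and had at least two points then.

Consider first a cell $v\notin\cD$. We claim that $\kappa(v)$ has dropped by at most $\mu(v)$. If $\kappa(v)$ has dropped and $v$ is still nonempty, then the drop is at most $\eta$, and $\mu(v)\ge1$ by a). Suppose that $v$ has become empty. Its last deletion was charged, and if the label was $\B$, then $\mu(v)\ge2$. Otherwise, the preceding deletion from $v$ left a poor cell and was charged as well, so again $\mu(v)\ge2$. This proves the claim.

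Now consider a cell $v\in\cD$. Let $b(v)$ be the cost of the label of $p$ in $v$. Let $e(v)\in\{0,1\}$ be the number of other points in $v$ when it is removed. If $b(v)=1$ and $e(v)=0$, then the last deletion from $v$ left the poor cell $\{p\}$, so $\mu(v)\ge1$. In all cases, the initial value of $\kappa(v)$ is at most
\[
2\le b(v)+e(v)+\mu(v).
\]

The removal of $\cD$ raises the weight of $p$ by $\sigma^s-1$. It raises the weight of any other point that lies in $d$ cells of $\cD$ by at least $\sigma^d-1\ge d$, and these gains cover $\sum_{v\in\cD}e(v)$. Since $\sum_{v\in\cD}b(v)=s$, it follows from \eqref{charges} that the total change in $\Phi$ is at least
\[
\sigma^s-1-s-\sum_v\mu(v)\ \ge\ \sigma^s-\frac{s^3+5s}3+1 .
\]
We have $\sigma^3=7+5\sqrt2>14=(3^3+5\cdot3)/3$. When $s\ge3$ is increased by one, $s^3+5s$ grows by a factor of at most $(4/3)^3<\sigma$. Hence the change is at least $1$ for every $s\ge3$.
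\end{proof}

We can now eliminate the light points.

\begin{lemma}\label{light}
Suppose that all costs are at most $h$ and all cells are rich. Then some sequence of reductions leads to a system with no light point and no empty cell, and does not decrease $\Pi_h$.
\end{lemma}

\begin{proof}
Call a sequence of reductions \emph{good} if it decreases the number of light points and does not decrease $\Phi$. We shall show that every system with all costs at most $h$ and with a light point has a good sequence. This suffices. Indeed, $\Phi=\Pi_h$ at the start, because all cells are rich. We apply good sequences until no light point remains, and then remove the empty cells, which does not change $\Phi$. At that moment $\Phi=\Pi_h$ again.

Suppose, for a contradiction, that a system has a light point but no good sequence. By b), it has no idle light cell. In particular, no light cell is a singleton, and Lemma~\ref{score} shows that all scores are at most $2$. By a), deleting a light point lowers $\Phi$ by at most $2\eta$. Moreover, every light point has a critical cell, since otherwise its deletion would be good.

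Call a light cell with labels $\X\X\Y$ or $\Y\Y\X$ a \emph{triple}. Its two points with equal labels are its \emph{twins}, and the third is its \emph{odd point}. To \emph{resolve} a triple is to delete its odd point and then remove the cell. By b), the removal gains at least $2\sqrt2-2$, and it makes both twins heavy. We shall use the identities
\[
(2\sqrt2-2)-\eta=3\sqrt2-4>0\qquad\text{and}\qquad(2\sqrt2-2)-2\eta=4\sqrt2-6>-1 .
\]

\smallskip
\emph{No light cell has two points.} Suppose that $v=\{p,q\}$ is light. If $p$ is labeled $\B$ in $v$, delete $q$ and remove $v$. This gains at least $2\sqrt2-2\eta>0$. The same applies with $p$ and $q$ exchanged. So we may assume that $v$ has labels $\X\Y$. Then $v$ is poor and contributes $1$ to the score of $p$. Hence the label of $p$ in its critical cell has cost $1$. That cell is not idle, so it is a triple with $p$ as a twin. Resolve it. As $p$ becomes heavy, $\kappa(v)$ rises by $\eta$. The total gain is at least $(2\sqrt2-2)-2\eta+\eta>0$, a contradiction.

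\smallskip
Thus every light cell has at least three points, and every critical cell is a triple or has labels $\B\X\Y$. If we delete one light point and possibly remove an idle cell, there is still no light singleton. In the resulting system, therefore, the following holds:
\begin{quote}
$(*)$ either Lemma~\ref{score} provides a gain of at least $1$, or the deletion of any one light point lowers $\Phi$ by at most $2\eta$.
\end{quote}

\emph{There is a triple.} If not, every light point has exactly one critical cell, and its label there is $\B$. Take such a cell $\{p,q,q'\}$, with $p$ labeled $\B$. Deleting $q$ loses $\eta$. In the first case of $(*)$, the total gain is at least $1-\eta>0$. In the second case, delete $q'$ and remove the cell, for a total gain of at least $2\sqrt2-3\eta>0$. Either way we have a good sequence.

\smallskip
Let $p$ be the odd point of a triple. If $p$ had only one critical cell, resolving that triple would gain at least $3\sqrt2-4>0$. So $p$ has two critical cells. As its score is at most $2$, both are triples with $p$ as a twin. Write them as
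\[
v=\{p,q,r\}\qquad\text{and}\qquad v'=\{p,q',r'\},
\]
where $r$ and $r'$ are the odd points. Resolving $v$ changes $\Phi$ by at least $4\sqrt2-6$.

Suppose that $r=q'$. Then $v'$ is critical for $r$, so $\kappa(v')$ drops by $\eta$ when $r$ is deleted. It rises by $\eta$ again when $p$ becomes heavy, and the estimate above did not count this rise. So resolving $v$ gains at least $4\sqrt2-6+\eta>0$, a contradiction. Hence $r\ne q'$, and by symmetry $r'\ne q$.

Now resolve $v$. The point $p$ has weight $\sigma$, and $q'$ is still present. Once $r'$ is absent, the cell $v'=\{p,q'\}$ is idle, and removing it gains at least
\[
(\sigma-1)\sigma+(\sigma-1)-2=2\sqrt2 .
\]
If $r'=r$, we can remove $v'$ at once, and the total gain is positive. Otherwise $r'$ is still present, and it is still light because $r'\notin\{p,q\}$. In the first case of $(*)$, the total gain is at least $(4\sqrt2-6)+1>0$. In the second case, delete $r'$ and remove $v'$. The total gain is at least
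\[
(4\sqrt2-6)-2\eta+2\sqrt2=8\sqrt2-10>0 .
\]
In every case we have found a good sequence, which is the desired contradiction.
\end{proof}

The Hall condition has played no part in the last three lemmas. It enters when we pass from one level to the next.

\begin{proof}[Proof of Theorem~\ref{hallkraft}]
For a system with all costs at most $h$, put
\[
\Psi_h=\sigma^{-h}\,\Pi_h=\sum_{p\in\cP}\sigma^{-c(p)}+\sigma^{-h}\bigl(2|\cC|+1-|\cP|\bigr).
\]
In a Hall system the last bracket is nonnegative, by \eqref{hall} with $Z=\cP$. So $\Psi_h\ge\sum_p\sigma^{-c(p)}$, and $\Psi_h\le\Psi_{h-1}$ whenever all costs are at most $h-1$.

We show by induction on $h$ that $\Psi_h\le1$ for every Hall system in which all costs are at most $h$ and all cells are rich. For $h=0$ there are no cells and all weights are $1$, so $\Psi_0=1$. For $h\ge1$, apply Lemma~\ref{light} and then Lemma~\ref{heavy}. By Claim~\ref{reduce}, the result is a Hall system in which all costs are at most $h-1$ and all cells are rich. The value of $\Psi_h$ has not decreased, and for the new system $\Psi_h\le\Psi_{h-1}\le1$.

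Finally, take any Hall system. Remove its empty cells, and choose $h$ greater than all costs. Lemma~\ref{heavy} makes all cells rich without decreasing $\Psi_h$. Hence the original system satisfies $\sum_p\sigma^{-c(p)}\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kraft} and of the lower bound in Theorem~\ref{main}]
Theorem~\ref{kraft} follows from Lemma~\ref{isHall} and Theorem~\ref{hallkraft}. If the network has $E$ edges, then \eqref{costsum} and convexity give
\[
1\ge\sum_p\sigma^{-c(p)}\ge m\,\sigma^{-2E/m}=m\,\lambda^{-E/m}.
\]
Hence $E\ge m\log_\lambda m$.
\end{proof}

\section{Some exact values and extensions}\label{exact}

Costs are integers, and this allows us to sharpen the last step.

\begin{proof}[Proof of Theorem~\ref{exactthm}]
The upper bound is Proposition~\ref{greedy} with $m=m_h$. For the lower bound, note that by convexity every integer $c$ satisfies
\[
\sigma^{h-c}\ge1-(c-h)(1-\sigma^{-1}).
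\]
Summing over all points and using Theorem~\ref{kraft} and \eqref{costsum}, we obtain
\[
\sigma^h\ge m-(2E-hm)(1-\sigma^{-1}).
\]
The identity $\sigma^h=P_{h+1}+\sigma^{-1}P_h$ holds for $h=0,1$, and hence for all $h$ by the recurrence. Thus $m-\sigma^h=(1-\sigma^{-1})P_h$, and so $2E\ge hm+P_h$.
\end{proof}

We close with several variants of the problem. The first corresponds to the worst-case time of an update or a query. In the second, $G$ is a finite group with at least two elements and the inputs take values in $G$. A network \emph{computes prefix products with arbitrary gates} if each cell holds a $G$-valued function of the adjacent inputs, and each output $y_i$ recovers $x_1x_2\cdots x_i$ as a function of the adjacent cells.

\begin{proposition}
Let $n\ge2$.
\begin{enumerate}[a)]
\item Let $\Delta(n)$ be the least possible maximum degree of the inputs and outputs, either among weak superconcentrators of depth two or among factorizations of $T_n$ over a given field. Then
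\[
\log_\lambda m\le\Delta(n)\le\log_\lambda m+\tfrac12\log_\lambda\ln m+O(1).
\]
\item The lower bounds in Theorems~\ref{main} and~\ref{exactthm} hold for every network that computes prefix products with arbitrary gates.
\item If direct edges from inputs to outputs are allowed, then weak superconcentrators of depth at most two, and circuits as in \textup{b)}, still have at least $m\log_\lambda m-m/2$ edges.
\item If property \textup{(1)} is required only for sequences with $j_1<i_1<j_2<\dots<i_k$, then the network still has at least $2n\log_\lambda n$ edges.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}[a)]
\item Every point has cost at most $2\Delta(n)$, so Theorem~\ref{kraft} gives $m\lambda^{-\Delta(n)}\le1$. The upper bound follows from Proposition~\ref{delannoy} and the classical estimate $D(k,k)=\Theta(\lambda^k/\sqrt k)$; see \cite{Comtet}.

\item Take an interlacing sequence of length $k$, and set all other inputs to the identity. The $k$ chosen outputs determine the $k$ chosen inputs, so they take $|G|^k$ joint values. On the other hand, they depend only on the cells that are adjacent both to a chosen input and to a chosen output. Hence there are at least $k$ such cells. This is property (2), which is all that our lower bounds use.

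\item Let there be $E_1$ direct edges and $E_2$ other edges. Define the system and the costs using the latter only. Join two distinct points if a direct edge goes from the input of one to the output of the other. Let $d_p$ be the degree of $p$ in the resulting graph. Each direct edge joins at most four pairs of points, so $\sum_pd_p\le8E_1$.

The conclusion of (2) still holds for every interlacing sequence whose inputs and outputs span no direct edge. By the proof of Lemma~\ref{isHall}, the system restricted to an independent set of our graph is therefore a Hall system. As in the usual proof of the Caro--Wei bound, order the points at random and keep those that come before all of their neighbors. Averaging Theorem~\ref{hallkraft} over this choice gives
\[
\sum_p\frac{\sigma^{-c(p)}}{1+d_p}\le1 .
\]
By convexity, $\sum_p\bigl(c(p)+\log_\sigma(1+d_p)\bigr)\ge m\log_\sigma m$. Since $\log_\sigma(1+t)\le1+t/4$ for all $t\ge0$, we conclude that $2E_2+2E_1+m\ge m\log_\sigma m$.

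\item Use only the $n$ points $\{x_i,y_i\}$. The interlacing sequences that arise from them in the proof of Lemma~\ref{isHall} have strict inequalities, so these points form a Hall system. Their costs add up to the number of edges. By Theorem~\ref{hallkraft} and convexity, this number is at least $n\log_\sigma n=2n\log_\lambda n$.\qedhere
\end{enumerate}
\end{proof}

Two questions remain. We do not know whether the greedy bound in Proposition~\ref{greedy} is the exact value of $w(n)$ for every $n$. Also, over $\FF_2$ the random labeling in Section~\ref{lower} shows more generally that $\sum\alpha^{a}\beta^{b}\le1$, where the sum runs over the types $(a,b)$ of all points and $\alpha,\beta>0$ satisfy $\alpha+\beta+\alpha\beta=1$. Our proof for weak superconcentrators relies on all weights being powers of one number, and it covers only $\alpha=\beta$. Extending it to $\alpha\ne\beta$ would give the whole asymptotic trade-off between update time and query time over every field.

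\begin{thebibliography}{99}

\bibitem{AK}
P.~Arkhipov and N.~P. Kalinin.
\newblock Improved error bounds for pure differentially private continual counting via matrix factorization.
\newblock Preprint, arXiv:2607.08963, 2026.

\bibitem{BH}
A.~Bhowmik and M.~Hasan.
\newblock Costs of arbitrary real matrix factorizations for pure-DP continual counting.
\newblock Preprint, arXiv:2607.28703, 2026.

\bibitem{BKMNS}
J.~Bulanek, R.~Kumar, R.~Meka, J.~Nelson, and T.~Sarl\'os.
\newblock A matrix factorization approach in turnstile streaming.
\newblock Preprint, arXiv:2607.28819, 2026.

\bibitem{CFL}
A.~K. Chandra, S.~Fortune, and R.~J. Lipton.
\newblock Lower bounds for constant depth circuits for prefix problems.
\newblock In {\em Proc. 10th ICALP}, pages 109--117, 1983.

\bibitem{Comtet}
L.~Comtet.
\newblock {\em Advanced Combinatorics}.
\newblock Reidel, 1974.

\bibitem{DDPW}
D.~Dolev, C.~Dwork, N.~Pippenger, and A.~Wigderson.
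\newblock Superconcentrators, generalizers and generalized connectors with limited depth.
\newblock In {\em Proc. 15th ACM STOC}, pages 42--51, 1983.

\bibitem{Fredman}
M.~L. Fredman.
\newblock The complexity of maintaining an array and computing its partial sums.
\newblock {\em J. ACM}, 29(1):250--260, 1982.

\bibitem{GM}
D.~Gajser and B.~Mohar.
\newblock Minimal normal graph covers.
\newblock Preprint, arXiv, 2016.

\bibitem{JS}
S.~Jukna and I.~Sergeev.
\newblock Complexity of linear Boolean operators.
\newblock {\em Found. Trends Theor. Comput. Sci.}, 9(1):1--123, 2013.

\bibitem{LMW}
H.~Lin, V.~Mirrokni, and D.~P. Woodruff.
\newblock A near-optimal lower bound for prefix-matrix factorizations.
\newblock Preprint, arXiv:2608.08238, 2026.

\bibitem{Pudlak}
P.~Pudl\'ak.
\newblock Communication in bounded depth circuits.
\newblock {\em Combinatorica}, 14(2):203--216, 1994.

\bibitem{Tuza}
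Z.~Tuza.
\newblock Inequalities for two set systems with prescribed intersections.
\newblock {\em Graphs Combin.}, 3:75--80, 1987.

\bibitem{Varn}
B.~Varn.
\newblock Optimal variable length codes (arbitrary symbol cost and equal code word probability).
\newblock {\em Information and Control}, 19(4):289--301, 1971.

\end{thebibliography}

\end{document}
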